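\documentclass[nofootinbib,preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{slashed}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}

\begin{document}

\title{Fermions on curved backgrounds of matrix models beyond the Poisson limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the motion of a spin-1/2 particle on curved backgrounds of IKKT-type matrix models without replacing the matrix Dirac operator by its Poisson limit. The particle is a dipole with end points $x,y$ on the brane. Its momentum and spin are both rotated by $\Theta(x)-\Theta(y)$, where $\Theta$ is the Poisson tensor in target space. We prove this law for all semi-classical solutions, construct wave packets to all orders, and derive the spin force with a second-order remainder. The dipole length, the dimension and the embedding are arbitrary, and the mass may vanish. The Einstein-Cartan equations of Battista and Steinacker emerge for short dipoles on branes embedded along four directions. For generic embeddings they fail, because massless fermions change helicity. The gyromagnetic ratio equals 2 on every background. On the covariant FLRW spacetime we solve the spin transport in closed form and obtain an exact dispersion relation for the higher-spin fermions.
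\end{abstract}

\maketitle

\section{Introduction}

Any proposal for a quantum theory of gravity has to explain how matter falls. The question is sharply posed in the IKKT model \cite{IKKT}, where spacetime is a configuration of matrices and supersymmetry leaves no freedom in the coupling of fermions to it. Reviews can be found in Refs.~\cite{Review10,Review26}.

On a commutative spacetime the answer is well established. A spinning body obeys the Mathisson-Papapetrou equations \cite{MP}, and the spin of a charge obeys the Bargmann-Michel-Telegdi (BMT) equation \cite{BMT}. Both follow from the Dirac equation by the JWKB method \cite{RK,Audretsch}, which Audretsch also applied to Einstein-Cartan theory. The transport of polarization was later treated by microlocal methods \cite{Dencker,GMMP,BKS}. For massless particles the first correction to the trajectory includes an anomalous velocity, familiar from chiral kinetic theory \cite{CKT,DS}. For Dirac fields in curved spacetime see also Ref.~\cite{OK}.

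For matrix models, Klammer and Steinacker identified the effective metric of the fermions and their nonstandard spin connection \cite{KS}. Battista and Steinacker \cite{BS} then showed that spin precession and spin force have the Einstein-Cartan form. To our knowledge this remains the most complete treatment. It is a formal expansion for massive fermions on four-dimensional branes embedded along four matrix directions, and it starts by replacing commutators with Poisson brackets. The last step restricts the energy. A noncommutative mode is a dipole whose length grows with its momentum \cite{Dipoles,ST}, and the Poisson limit is valid only while the background is nearly constant along the dipole.

In this paper we work with the full matrix Dirac operator and keep the dipole length finite. The only small parameter is $\eps$, the squared ratio of the noncommutativity length to the scale of the background. We obtain the spin transport for all semi-classical solutions (Result 1), the existence of wave packets to all orders in $\eps$ (Result 2), and the spin force with an $O(\eps^2)$ remainder (Result 3). These contain the equations of Ref.~\cite{BS} as a limit. They also modify two statements made there, on generic embeddings (Result 4) and on the magnetic moment. Finally, we treat the higher-spin fermions of the cosmological background exactly (Result 5). The dipole picture and the microlocal tools come from the literature cited. What is new is the resulting dynamics of matrix fermions.

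Section~\ref{S:frame} specifies the backgrounds, and Sec.~\ref{S:dirac} puts the Dirac operator in bilocal form. The particle limit is derived in Sec.~\ref{S:particle} and compared with the Poisson limit in Sec.~\ref{S:poisson}. Section~\ref{S:flrw} deals with the cosmological background, and Sec.~\ref{S:concl} concludes. Two appendices contain the spinor algebra and the construction of wave packets.

\emph{Notations.} Target space indices $A,B,\dots=0,\dots,9$ are moved with $\eta={\rm diag}(-1,1,\dots,1)$. We write $\slashed v=v_A\Gamma^A$, and $\Gamma^{AB\cdots}$ for antisymmetrized products of weight one. The parameter $\eps$ plays the role of $\hbar$, and $O(\eps^\infty)$ means $O(\eps^j)$ for every $j$.

\section{The geometric framework}\label{S:frame}

Let $\mathcal M=\R^d$ carry Darboux coordinates $q^\mu$, with $\{f,g\}_\theta=\theta^{\mu\nu}\del_\mu f\,\del_\nu g$ and $\theta$ constant and invertible. Let $\mathcal Q$ be Weyl quantization, normalized by $[\mathcal Q(q^\mu),\mathcal Q(q^\nu)]=i\eps\theta^{\mu\nu}$. We consider backgrounds
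\begin{align}
T^A=\mathcal Q(t^A),\qquad |\del^\alpha t^A(q)|\le C_\alpha(1+|q|)^N , \label{class}
\end{align}
with real smooth $t^A$ and some fixed $N$. They need not satisfy any field equation. The curvature is encoded in the embedding functions $t^A$, through the frame and the target space Poisson tensor
\begin{align}
E^A=\{t^A,\cdot\}_\theta=E^{A\mu}\del_\mu,\qquad \Theta^{AB}=\{t^A,t^B\}_\theta .
\end{align}

This class contains curved deformations of Moyal-Weyl space. It also contains the fuzzy spaces built from oscillators, such as fuzzy spheres, fuzzy projective spaces and covariant quantum spacetime. Their Hilbert space is an eigenspace of a number operator commuting with the $T^A$, so their fermion modes are among those studied below. Fuzzy extra dimensions are simply included in $\mathcal M$.

We allow the fermion to connect two such branes, $t_L$ and $t_R$. Its field equation is
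\begin{align}
D\Psi=0,\qquad D=\Gamma_AP^A,\qquad P^A\Psi=\Psi T_R^A-T_L^A\Psi . \label{Dirac}
\end{align}
For a single brane $t_L=t_R$, and $D=-\Gamma_A[T^A,\cdot\,]$. A constant separation $t_R^9-t_L^9=m$ gives the fermion a mass. Since Eq.~\eqref{Dirac} is linear, we treat $\Psi$ as a complex, commuting wave function.

\section{Fermions as bilocal fields}\label{S:dirac}

\subsection{Preliminaries}

We identify the matrix $\Psi$ with its Weyl symbol, a spinor-valued function on $\mathcal M$. The Hilbert-Schmidt product becomes, up to a constant, the $L^2$ product $\langle\cdot,\cdot\rangle$. Operators acting on $\Psi$ have in turn symbols on $\mathcal Z=T^*\mathcal M$, with coordinates $(q,k)$ and bracket $\{q^\mu,k_\nu\}=\delta^\mu_\nu$. We denote their Weyl quantization by $\Op$, so that $\Op(k_\mu)=-i\eps\del_\mu$.

We use the following standard facts \cite[Ch.~4]{Zworski}. For $a\in C_c^\infty(\mathcal Z)$, the operator $\Op(a)$ is bounded uniformly in $\eps$ and has adjoint $\Op(a^\dagger)$. If $b$ satisfies bounds of the form \eqref{class} on $\mathcal Z$, then
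\begin{align}
\Op(a)\Op(b)=\Op\Big(ab+\frac{i\eps}{2}\{a,b\}+\eps^2r_2\Big)+O(\eps^3) \label{product}
\end{align}
in operator norm, and likewise for the opposite order. The term $r_2$ is real when $a,b$ are real scalars. The expansion continues to all orders, with terms supported in ${\rm supp}\,a$.

A \emph{semi-classical solution} on an open set $U\subset\mathcal Z$ is a family $\Psi=\Psi_\eps$ with
\begin{align}
\|\Psi\|\le C,\qquad \|\Op(a)D\Psi\|\le C_a\,\eps^3\quad\text{for all }a\in C_c^\infty(U). \label{solution}
\end{align}
No JWKB ansatz is assumed. In particular, every bounded family of exact solutions qualifies.

\subsection{The matrix Dirac operator}

Left multiplication by $\mathcal Q(e^{i\ell\cdot q})$ maps $\Psi(q)$ to $e^{i\ell\cdot q}\Psi(q^\nu-\frac\eps2\ell_\mu\theta^{\mu\nu})$. This is the operator $\Op(e^{i\ell\cdot x})$, and right multiplication is $\Op(e^{i\ell\cdot y})$, where
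\begin{align}
x^\mu=q^\mu-\tfrac12\theta^{\mu\nu}k_\nu,\qquad y^\mu=q^\mu+\tfrac12\theta^{\mu\nu}k_\nu .
\end{align}
By Fourier decomposition we obtain the exact relation
\begin{align}
P^A=\Op(p^A),\qquad p^A=t_R^A(y)-t_L^A(x). \label{p}
\end{align}
This is the well-known Bopp shift, which also underlies the worldline formalism of noncommutative gauge theory \cite{Worldline}. The points $x,y$ are the ends of the dipole. Their brackets are $\{x^\mu,x^\nu\}=\theta^{\mu\nu}=-\{y^\mu,y^\nu\}$ and $\{x^\mu,y^\nu\}=0$. Therefore
\begin{align}
F^{AB}:=\{p^A,p^B\}=\Theta_L^{AB}(x)-\Theta_R^{AB}(y). \label{F}
\end{align}
Since $D^2=P_AP^A+\frac12\Gamma_{AB}[P^A,P^B]$, the symbol of $\frac12D^2$ is
\begin{align}
L=h+i\eps\slashed F+O(\eps^2),\qquad h=\tfrac12p_Ap^A,\qquad \slashed F=\tfrac14F^{AB}\Gamma_{AB}. \label{L}
\end{align}
No expansion in $\theta k$ has been made. The proofs of Results 1--3 use only that the $p^A$ are real symbols with bounds of the form \eqref{class}.

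\section{The particle limit of the matrix Dirac field}\label{S:particle}

\subsection{The classical trajectory}

A \emph{ray} is a solution of Hamilton's equations $\dot a=\{a,h\}$ lying in $\{h=0\}$. The dot denotes $d/ds$. From Eqs.~\eqref{p} and \eqref{F},
\begin{align}
\dot x^\mu=p_AE_L^{A\mu}(x),\qquad \dot y^\mu=p_AE_R^{A\mu}(y),\qquad \dot p^A=F^{AB}p_B . \label{rays}
\end{align}
The two ends are null separated in target space, and each moves along the frame at its own position. The last equation has the form of a Lorentz force. It defines a Lorentz transformation $\Lambda(s)$ by $\dot\Lambda=F\Lambda$, $\Lambda(0)=1$, with $p(s)=\Lambda(s)p(0)$. Its lift to spinors is
\begin{align}
\dot\psi=\slashed F\psi=\tfrac14\big(\Theta_L^{AB}(x)-\Theta_R^{AB}(y)\big)\Gamma_{AB}\,\psi . \label{transport}
\end{align}
Because $d\slashed p/ds=[\slashed F,\slashed p]$, this evolution preserves the condition $\slashed p\psi=0$.

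\subsection{The quantum dynamics}

We now show that Eq.~\eqref{transport} governs the solutions of the matrix equation, and then compute the reaction of the spin on the trajectory.

\subsubsection{Precession of the spin}

Let $\Psi$ satisfy Eq.~\eqref{solution}, and let $b\in C_c^\infty(U)$ be matrix valued. Expanding $\Op(b)D$ as in Eq.~\eqref{product} and applying Eq.~\eqref{solution} to each term gives $\Op(b)D^2\Psi=O(\eps^3)$. The same holds with $b^\dagger$ in place of $b$. Hence
\begin{align}
\big\langle\Psi,\big(\Op(b)\Op(L)-\Op(L)^\dagger\Op(b)\big)\Psi\big\rangle=O(\eps^3).
\end{align}
By Eq.~\eqref{L}, the operator in brackets has symbol $i\eps(\{b,h\}+b\slashed F+\slashed F^\dagger b)+O(\eps^2)$. Dividing by $\eps$, and also using Eq.~\eqref{solution} directly, we find
\begin{align}
\big\langle\Psi,\Op\big(\{b,h\}+b\slashed F+\slashed F^\dagger b\big)\Psi\big\rangle=O(\eps),\qquad
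\big\langle\Psi,\Op(b\slashed p)\Psi\big\rangle=O(\eps). \label{weak}
\end{align}
Every bounded family has a subsequence along which $\langle\Psi,\Op(b)\Psi\rangle\to\int\tr(b\,d\mu)$ for all $b$. Here $\mu$ is a positive matrix-valued measure, the Wigner measure \cite{GMMP}. It is the spin density matrix on phase space. Taking the limit in Eq.~\eqref{weak} and integrating by parts proves the following.

\medskip\noindent\textbf{Result 1.} \emph{Every semi-classical solution on $U$ satisfies Eq.~\eqref{weak}. Each of its Wigner measures is supported in $\{h=0\}$ and obeys, in the sense of distributions on $U$,}
\begin{align}
\slashed p\,\mu=0,\qquad \{\mu,h\}=\slashed F\mu+\mu\slashed F^\dagger . \label{measure}
\end{align}

\noindent Thus the density matrix moves along the rays \eqref{rays}, and is rotated according to Eq.~\eqref{transport}. Conversely, every ray and every polarization occur, as we prove in Appendix~\ref{A:packets}.

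\medskip\noindent\textbf{Result 2.} \emph{Take a compact, nonconstant segment of a ray without self-intersections, and a solution $\psi(s)\ne0$ of Eq.~\eqref{transport} with $\slashed p\psi=0$. There are a neighborhood $U$ of the segment and a bounded family $\Psi$ such that, for $a\in C_c^\infty(U)$:
(i) $\Op(a)D\Psi=O(\eps^\infty)$;
(ii) $\Op(a)\Psi=O(\eps^\infty)$ if ${\rm supp}\,a$ does not meet the ray;
(iii) the Wigner measure in $U$ is $\psi\psi^\dagger ds$ along the ray.
If $\psi$ is a Weyl spinor, so is $\Psi$.}

\medskip
To write the law in tensor form, we choose a constant vector $n$ with $p_n:=n\cdot p\neq0$. On a nonconstant ray any timelike $n$ will do. With $\bar\psi=\psi^\dagger\beta$ (see Appendix~\ref{A:gamma}), the spin tensor is
\begin{align}
S^{AB}=-\frac i2\,\frac{\bar\psi\,\Gamma^{ABC}n_C\,\psi}{\bar\psi\,\slashed n\,\psi},\qquad S^{AB}p_B=S^{AB}n_B=0 . \label{S}
\end{align}
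As shown in Appendix~\ref{A:gamma}, Eq.~\eqref{transport} implies
\begin{align}
\dot S^{AB}=F^A{}_CS^{CB}+F^B{}_CS^{AC}+\frac1{p_n}\big(p^AS^{BD}-p^BS^{AD}\big)n^CF_{CD}. \label{precession}
\end{align}
This is a BMT equation in target space. The last term only maintains the condition $S^{AB}n_B=0$. If $n$ points along a constant separation of the branes, then $n^CF_{CD}=0$ and the term is absent.

The same transformation $\Lambda(s)$ rotates the polarization of the bosons. In background gauge their fluctuations obey $P_BP^B\mathcal A^A+2[P^A,P^B]\mathcal A_B=0$ \cite{IKKT}. Half of this operator has the symbol \eqref{L} with $\slashed F$ replaced by $F^A{}_B$, so the derivation of the transport equation in \eqref{measure} applies unchanged.

\subsubsection{Spin-dependent translational motion}

The spin force is of order $\eps$, so we need a conservation law that is accurate to $O(\eps^2)$. We obtain it from a Gordon decomposition on $\mathcal Z$, adapting the Wigner function method of Refs.~\cite{VGE,CKT}. For real $a\in C_c^\infty(U)$ define the real numbers
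\begin{align}
V^A(a)=\langle\Psi,\beta\Gamma^A\Op(a)\Psi\rangle,\qquad K^{ABC}(a)=-i\langle\Psi,\beta\Gamma^{ABC}\Op(a)\Psi\rangle .
\end{align}
We also set $\nabla_Aa=\{a,p_A\}$. By Eq.~\eqref{F} and the Jacobi identity,
\begin{align}
p^A\nabla_Aa=\{a,h\},\qquad \nabla_Ap_B=-F_{AB},\qquad [\nabla_A,\nabla_B]a=-\{a,F_{AB}\}. \label{nabla}
\end{align}

First, insert Eq.~\eqref{product} in $\langle\Psi,\beta\Op(a)D\Psi\rangle=O(\eps^3)$. Since $r_2$ is real, the real and imaginary parts give
\begin{align}
V^A(p_Aa)=O(\eps^2),\qquad V^A(\nabla_Aa)=O(\eps^2). \label{cons}
\end{align}
Second, do the same with $\beta\Gamma^{BC}$ in place of $\beta$, and use Eq.~\eqref{clifford}. The real and imaginary parts now give
\begin{align}
V^B(p^Ca)-V^C(p^Ba)=\frac\eps2K^{ABC}(\nabla_Aa)+O(\eps^2),\qquad K^{ABC}(p_Aa)=O(\eps). \label{gordon0}
\end{align}
Assume $p_n\ne0$ on $U$, and introduce the particle and spin densities
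\begin{align}
\varrho(a)=n_CV^C(a/p_n),\qquad \Sigma^{AB}(a)=\tfrac12n_CK^{ABC}(a/p_n).
\end{align}
Contract the first relation in \eqref{gordon0} with $n_C$, substitute $a=a_B/p_n$ for arbitrary test functions $a_B$, and sum over $B$. Since $\nabla_Ap_n=-F_{AC}n^C$, we find
\begin{align}
V^B(a_B)=\varrho(p^Ba_B)+\eps\,\Sigma^{AB}\Big(\nabla_Aa_B+\frac{F_{AC}n^C}{p_n}\,a_B\Big)+O(\eps^2). \label{gordon}
\end{align}
By Eq.~\eqref{cons}, the left-hand side is $O(\eps^2)$ for $a_B=\nabla_Ba$ and for $a_B=p_Ba$. In the first case we use Eq.~\eqref{nabla} and the antisymmetry of $\Sigma^{AB}$. In the second we use $\nabla_Ap_B=-F_{AB}$, together with $\Sigma^{AB}(p_B\,\cdot\,)=O(\eps)$ from Eq.~\eqref{gordon0}. This proves:

\medskip\noindent\textbf{Result 3.} \emph{For every semi-classical solution on $U$ and every real $a\in C_c^\infty(U)$,}
\begin{subequations}\label{kinetic}
\begin{align}
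\varrho(\{a,h\})+\eps\,\Sigma^{AB}(Y_{AB}a)&=O(\eps^2), \label{kineticA}\\
\varrho(ha)-\frac\eps2\,\Sigma^{AB}(F_{AB}a)&=O(\eps^2),
\end{align}
\end{subequations}
\emph{where $Y_{AB}a=-\frac12\{a,F_{AB}\}+p_n^{-1}F_{AC}n^C\{a,p_B\}$.}

\medskip
Equations \eqref{kinetic} are the continuity equation and the mass shell condition of the particle dynamics
\begin{align}
\dot a=\{a,h\}-\frac\eps2S^{AB}\{a,F_{AB}\}+\frac{\eps}{p_n}S^{AB}F_{AC}n^C\{a,p_B\},\qquad h=\frac\eps2S^{AB}F_{AB}. \label{force}
\end{align}
The first correction is a Stern-Gerlach force, to which the gradient of $\Theta$ contributes at each end of the dipole. The second is an anomalous velocity. It vanishes if $n$ points along a constant separation of the branes.

We can make Eq.~\eqref{force} precise for a single packet of Result 2. In this case $\bar\psi\Gamma^A\psi=c\,p^A$ with a constant $c\neq0$ (Appendix~\ref{A:gamma}), so that
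\begin{align}
\varrho(a)\to c\int a\,ds,\qquad \Sigma^{AB}(a)\to c\int S^{AB}a\,ds .
\end{align}
Let $g$ be a function near the ray with $\{g,h\}=0$. Such functions label the unperturbed trajectories. Let $\chi_1,\chi_2$ be smooth steps from 0 to 1 across two cross sections of the ray. The flux of $g$ through the $j$th cross section, and its mean value there, are
\begin{align}
I_j(g)=\varrho\big(g\{\chi_j,h\}\big)+\eps\,\Sigma^{AB}\big(g\,Y_{AB}\chi_j\big),\qquad \langle g\rangle_j=I_j(g)/I_j(1).
\end{align}
A cutoff transverse to the ray is understood; by property (ii) its choice matters only at $O(\eps^\infty)$. Taking $a=g(\chi_1-\chi_2)$ in Eq.~\eqref{kineticA} gives
\begin{align}
I_2(g)-I_1(g)=\eps\,\Sigma^{AB}\big((\chi_1-\chi_2)Y_{AB}g\big)+O(\eps^2).
\end{align}
In particular $I_2(1)=I_1(1)+O(\eps^2)$, and $I_j(1)\to c$. Therefore
\begin{align}
\langle g\rangle_2-\langle g\rangle_1=\eps\int(\chi_1-\chi_2)\,S^{AB}\,Y_{AB}g\;ds+o(\eps).
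\end{align}
This is exactly the drift of $g$ predicted by Eq.~\eqref{force}. The width of the packet does not enter.

\subsubsection{The gyromagnetic ratio}

The tensor $F$ that exerts the force in Eq.~\eqref{rays} also drives the precession in Eq.~\eqref{transport}, with the same coefficient. This is the statement $g_{\rm D}=2$, and it holds for any background and any dipole length.

To see it in familiar terms, take two copies of a four-dimensional brane at distance $m$. A gauge field on one of them is the deformation $t_L^A\to t_L^A+E^{A\mu}A_\mu$ \cite{Review10}. For short dipoles and to leading order in $A_\mu$, we have $p^A=E^{A\mu}(k_\mu-A_\mu)+m\delta^A_9$. For this symbol
\begin{align}
F^{AB}=-[E^A,E^B]^\mu(k_\mu-A_\mu)+E^{A\mu}E^{B\nu}(\del_\mu A_\nu-\del_\nu A_\mu).
\end{align}
By Eq.~\eqref{force}, the second term shifts the rest energy by $-(\eps/m)\,\mathbf S\cdot\mathbf B$. The magnetic moment is thus $\eps/2m$, whatever the torsion.

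Ref.~\cite{BS} found this value on the FLRW background, and inferred a torsion correction in general. That correction is only apparent. The explicit contorsion term in its interaction Lagrangian cancels the one contained in its torsionful field strength.

\section{The Poisson limit and its breakdown}\label{S:poisson}

Let the two branes coincide up to the separation $m$, and put $\xi=y-x=\theta k$. Taylor expansion at $q$ gives
\begin{subequations}
\begin{align}
p^A&=m\delta^A_9+E^{A\mu}k_\mu+\tfrac1{24}(\xi\cdot\del)^3t^A+O(\xi^5),\\
F^{AB}&=-[E^A,E^B]^\mu k_\mu-\tfrac1{24}(\xi\cdot\del)^3\Theta^{AB}+O(\xi^5).
\end{align}
\end{subequations}
The Poisson limit keeps the terms up to first order in $k$. More precisely, rescale $(k,m,s)\to(\alpha k,\alpha m,s/\alpha)$. Equations \eqref{rays} and \eqref{transport} then depend smoothly on $\alpha^2$. On bounded intervals their solutions differ from those of the Poisson limit by $O(\alpha^2)$.

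\subsection{Branes embedded along four directions}

Let $d=4$, $p^a=e^{a\mu}k_\mu$ for $a=0,\dots,3$, and $p^9=m$, with $e_a$ an invertible frame. The limit above gives $e=E$. The Dirac equation of Ref.~\cite{BS} corresponds to $e=E/\rho$, where $\rho$ is the dilaton, because the mass term there carries a factor $\rho$. Indeed, multiplying the spinor by $(\rho\rho_M)^{1/2}$, with $\rho_M$ the symplectic density, turns that equation into $\Gamma_A\Op(p^A)\Psi=0$ with $\Gamma^a=i\gamma_5\gamma^a$ and $\Gamma^9=\gamma_5$. Results 1--3 apply to both choices.

Write $[e_a,e_b]=C_{ab}{}^ce_c$. Then $\dot q=p^ce_c$ and $F_{ab}=-C_{abc}p^c$. Equation \eqref{transport} is therefore parallel transport with the connection $\omega^*_{cab}=C_{abc}$. The Levi-Civita connection of the frame is $\omega_{cab}=\frac12(C_{abc}-C_{bca}-C_{cab})$, so
\begin{align}
\omega^*_{cab}=\omega_{cab}+\tfrac32C_{[abc]}=\omega_{cab}-3\mathcal K_{[abc]}, \label{omegastar}
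\end{align}
where $\mathcal K$ is the contorsion of the Weitzenb\"ock connection. This is the precession law of Ref.~\cite{BS}.

For the force we take $n$ along the direction 9. Equation \eqref{force} then consists of Hamilton's equations, at fixed $S$, for
\begin{align}
h-\frac\eps2S^{ab}F_{ab}=\frac12(\pi_\mu\pi^\mu+m^2)+O(\eps^2),\qquad \pi_\mu=k_\mu+\frac\eps2\omega^*_{\mu ab}S^{ab}.
\end{align}
Here Greek indices are moved with the metric of the frame. To first order in $\eps$, the Levi-Civita derivative of $\pi_\mu=mu_\mu$ is
\begin{align}
\frac{\nabla\pi_\mu}{ds}=-\frac\eps2(\del_\mu\omega^*_\nu-\del_\nu\omega^*_\mu)_{ab}S^{ab}\pi^\nu+\frac\eps2\omega^*_{\mu ab}\dot S^{ab}.
\end{align}
Since $\dot S=-\pi^\nu[\omega^*_\nu,S]$, the last term completes the curvature $R^*$ of $\omega^*$. In terms of the proper time $\tau=ms$,
\begin{align}
\frac{\nabla u_\mu}{d\tau}=-\frac{\eps}{2m}R^*_{\mu\nu ab}\,u^\nu S^{ab}.
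\end{align}
This agrees with the acceleration of Ref.~\cite{BS} up to the overall sign. With the spin tensor \eqref{S}, our sign is the usual Mathisson-Papapetrou one.

\subsection{Generic embeddings}

A footnote in Ref.~\cite{BS} states that its results extend to generic embeddings. We now determine when this is so. Let $d=4$ and $m=0$, and let $t$ be an immersion with Lorentzian induced metric. Choose an orthonormal frame $f_I=(f_a,f_i)$ of target space along the brane, with $f_a$ tangent and $f_i$ normal. The vector fields $e_I=f_{IA}E^A$ satisfy $e_i=0$ and $dt(e_c)=\Theta_c{}^df_d$. We define
\begin{align}
[e_J,e_K]=C_{JKc}\,e^c,\qquad \Omega_{IJK}=f_J\cdot e_I(f_K)=-\Omega_{IKJ}.
\end{align}
Inserting $e_I=f_{IA}E^A$ in the commutator, we obtain
\begin{align}
F_{JK}=(-C_{JKc}+\Omega_{JcK}-\Omega_{KcJ})p^c .
\end{align}
The rotation of the frame along the ray adds $-p^c\Omega_{cJK}$ to the generator. In the adapted frame, Eq.~\eqref{transport} thus becomes
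\begin{align}
\dot\psi=-\tfrac14p^c\omega^*_{cJK}\Gamma^{JK}\psi,\qquad \omega^*_{cJK}=C_{JKc}+\Omega_{cJK}+\Omega_{JKc}+\Omega_{KcJ}.
\end{align}
Now $\Omega_{iJK}=0$ and $\Omega_{cai}=-\Theta_c{}^d\,{\rm II}_{i,da}$, where ${\rm II}$ is the second fundamental form. Hence
\begin{subequations}
\begin{gather}
\omega^*_{cab}=\omega_{cab}+\tfrac32C_{[abc]}+3\Omega_{[abc]},\qquad \omega^*_{cij}=\Omega_{cij},\qquad \omega^*_{cai}=-W_{i,ca},\\
W_{i,ca}=\Theta_c{}^d\,{\rm II}_{i,da}-\Theta_a{}^d\,{\rm II}_{i,dc}. \label{W}
\end{gather}
\end{subequations}
The first block has the Einstein-Cartan form, and the second is the $SO(6)$ connection of the normal bundle. Both commute with the four-dimensional chirality, which on $\ker\slashed p$ measures the helicity.

The third block contributes $\frac12w_{ia}\Gamma^a\Gamma^i$, with $w_{ia}=p^cW_{i,ca}$ orthogonal to $p$. This term anticommutes with the chirality. The Weyl spinors in $\ker\slashed p$ form a faithful representation of the algebra $\mathfrak{so}(8)$ acting on $p^\perp/p$. The term therefore vanishes on them precisely when every $w_i$ is parallel to $p$. If this holds for all null $p$, every null vector is an eigenvector of $W_i$. Then $W_i$ is a multiple of the identity, and by antisymmetry it is zero. We have shown:

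\medskip\noindent\textbf{Result 4.} \emph{In the Poisson limit on an immersed $3+1$-dimensional brane, massless fermions keep their helicity for all rays and polarizations if and only if the tensor \eqref{W} vanishes. In that case the precession is of Einstein-Cartan type, twisted by the normal connection.}

\subsection{An on-shell example}

Both departures from Einstein-Cartan theory occur on exact solutions of the model. Let $d=4$, choose $\ell$ such that $\tilde\ell^a=\theta^{ab}\ell_b$ is null, and set
\begin{align}
t^A=\delta^A_\mu q^\mu+w^A(\ell\cdot q),\qquad \tilde\ell\cdot w=0 .
\end{align}
All commutators of the $T^A$ are then given exactly by Poisson brackets, with $\Theta^{AB}=\theta^{AB}+\tilde\ell^Aw'^B-\tilde\ell^Bw'^A$. It follows that $[T_A,[T^A,T^B]]=0$.

By Eq.~\eqref{rays}, both $\ell\cdot x$ and $\ell\cdot y$ advance at the rate $p\cdot\tilde\ell$. Hence $\Delta=\ell\cdot(y-x)$ is conserved. For $w=w_0\cos(\ell\cdot q)$ we find
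\begin{align}
F^{AB}=2\sin(\Delta/2)\,\cos(\ell\cdot q)\,\big(\tilde\ell^Aw_0^B-\tilde\ell^Bw_0^A\big).
\end{align}
The Poisson limit replaces $2\sin(\Delta/2)$ by $\Delta$. When the dipole spans a nonzero whole number of wavelengths, the true precession vanishes while the Poisson prediction does not. A similar form factor is known from plane waves in noncommutative QED \cite{AGB}.

If $w=\phi(\ell\cdot q)$ points along a transverse direction, then $W_{ca}=\phi''(\tilde\ell_c\ell_a-\tilde\ell_a\ell_c)$ wherever $\phi'=0$. For $\phi''\ne0$ this is nonzero unless $\tilde\ell$ is an eigenvector of $\theta$. The field equations thus do not remove the helicity flip.

\section{The cosmological background}\label{S:flrw}

The FLRW background of Ref.~\cite{SS} is built from a doubleton representation of $\mathfrak{so}(4,2)$. In the oscillator realization, $d=8$ and the generators are quadratic functions $M^{ab}$, $a,b=0,\dots,5$, with
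\begin{align}
\{M^{ab},M^{cd}\}_\theta=\eta^{ac}M^{bd}-\eta^{ad}M^{bc}-\eta^{bc}M^{ad}+\eta^{bd}M^{ac}, \label{so42}
\end{align}
where $\eta^{44}=1=-\eta^{55}$. In this section $\mu,\nu=0,\dots,3$. In suitable units the background is $t^\mu=M^{\mu4}$, and we add a separation $m$ as before. The Cartesian coordinates are $X^a=M^{a5}$, $a=0,\dots,4$, and $X^4\propto\sinh\eta$ defines the time $\eta$. The fields of Ref.~\cite{BS} depend on the $X^a$ alone. We keep all higher-spin modes.

The functions $j^{ab}=M^{ab}(x)-M^{ab}(y)$ obey the algebra \eqref{so42} on $\mathcal Z$. We have $p^\mu=-j^{\mu4}$ and $F^{\mu\nu}=j^{\mu\nu}$. Since $h$ is $\mathfrak{so}(3,1)$ invariant, $F$ is conserved. Regard $j$ and $F$ as $5\times5$ matrices acting on $X$. At either end of the dipole, Eq.~\eqref{rays} reads $\dot X^\mu=p^\mu X^4$ and $\dot X^4=-p_\mu X^\mu$, that is, $\dot X=(F-j)X$. Moreover $j(s)=e^{sF}j(0)e^{-sF}$. The solution for any dipole length is therefore
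\begin{align}
p(s)=e^{sF}p(0),\qquad \psi(s)=e^{s\slashed F}\psi(0),\qquad X(s)=e^{sF}e^{-s\,j(0)}X(0). \label{exact}
\end{align}

Let $F$ have eigenvalues $\pm\bar\kappa\neq0$ and $\pm i\bar b$. The spinor then undergoes a boost and a rotation about the same axis, the latter by the angle $\bar bs$. If $j(0)$ has real eigenvalues $\pm\bar\omega\ne0$, Eq.~\eqref{exact} gives generically $|\eta|=\bar\omega s+O(1)$ at large $s$. The spin thus turns at the rate $\bar b/\bar\omega$ per unit of $\eta$. For a simple bivector $j$, the classical counterpart of a field depending on $X^a$ alone, we have $F\wedge F=0$ and $\bar b=0$. The rotation is a higher-spin effect, present even though the axial torsion of this background vanishes.

The same structure gives an identity that is exact in $\eps$. Let $J^{ab}=[\mathcal Q(M^{ab}),\cdot\,]$, so that $P^\mu=-J^{\mu4}$ and $[P^\mu,P^\nu]=i\eps J^{\mu\nu}$. The matrices $\mathcal S^{\mu\nu}=-\frac{i\eps}2\Gamma^{\mu\nu}$ obey the same Lorentz algebra as $J^{\mu\nu}$, and $\frac12\mathcal S_{\mu\nu}\mathcal S^{\mu\nu}=\frac32\eps^2$. We introduce the Casimir operators
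\begin{align}
\mathcal C_{4,1}=\tfrac12\sum_{a,b\le4}J_{ab}J^{ab},\qquad \mathcal C_{3,1}=\tfrac12(J+\mathcal S)_{\mu\nu}(J+\mathcal S)^{\mu\nu}.
\end{align}
Then
\begin{align}
D^2=P_\mu P^\mu-\mathcal S_{\mu\nu}J^{\mu\nu}+m^2=\mathcal C_{4,1}-\mathcal C_{3,1}+\tfrac32\eps^2+m^2 . \label{partha}
\end{align}
This is an instance of Parthasarathy's formula \cite{Partha}; its scalar analog appears in Ref.~\cite{SS}. We label the eigenvalues as in the principal series,
\begin{align}
\mathcal C_{4,1}=\eps^2\big(\sigma(\sigma+1)-\omega^2-\tfrac94\big),\qquad \mathcal C_{3,1}=\eps^2(\lambda^2-\kappa^2-1). \label{labels}
\end{align}
Here $\sigma$ is the spin of the higher-spin sector and $\omega$ its frequency parameter, while $\kappa$ is the wave number on $H^3$ and $\lambda$ the total helicity. Substitution in Eq.~\eqref{partha} completes the proof of our last result.

\medskip\noindent\textbf{Result 5.} \emph{On the FLRW background, rays and spin are given by Eq.~\eqref{exact}. In any doubleton representation, a nonzero solution of $D\Psi=0$ with Casimir eigenvalues \eqref{labels} satisfies exactly}
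\begin{align}
\omega^2=\kappa^2+m^2/\eps^2+\big(\sigma+\tfrac12\big)^2-\lambda^2 . \label{dispersion}
\end{align}

\noindent The modes with $|\lambda|=\sigma+\frac12$, including the ordinary fermion with $\sigma=0$, have the same dispersion relation for every $\sigma$. Lower helicities acquire a positive shift. As a check, the frequencies with $\lambda=b\pm\frac12$ differ in magnitude by $2|b|/(\omega_++\omega_-)$. With $\bar b=\eps b$ and $\bar\omega=\eps\omega$, this reproduces the classical rotation rate found above.

\section{Conclusions}\label{S:concl}

We have derived the particle limit of the full matrix Dirac equation. Momentum and spin are transported by a single Lorentz transformation, generated by the difference of the Poisson tensor at the two ends of a dipole. The spin acts back on the trajectory through Eq.~\eqref{force}. These statements come with error estimates, and they hold for all dipole lengths and embeddings within the class \eqref{class}.

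Einstein-Cartan theory appears as the short-dipole limit, in which the difference of Poisson tensors becomes the Weitzenb\"ock torsion. It has to be amended in three situations: when the dipole resolves the background, when the extrinsic tensor \eqref{W} is nonzero, and for higher-spin modes on covariant spacetime. The gyromagnetic ratio, by contrast, is never modified at tree level.

Our analysis concerns a fixed background and finite segments of rays. The packets of Result 2 solve the equation to all orders in $\eps$, but we have not constructed exact global solutions. Nor have we proved completeness of the modes in Eq.~\eqref{dispersion}. These questions, and the effect of loops, remain open.

\appendix

\section{Dirac matrices and bilinears}\label{A:gamma}

We use $\Gamma^A\Gamma^B+\Gamma^B\Gamma^A=2\eta^{AB}$, with $\Gamma^0$ anti-Hermitian and the other matrices Hermitian. For $\beta=\Gamma_0$ we have $\beta\Gamma^0=1$ and $\slashed F^\dagger\beta=-\beta\slashed F$. The matrices $\beta\Gamma^A$ and $i\beta\Gamma^{ABC}$ are Hermitian. Moreover,
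\begin{align}
\Gamma^{BC}\Gamma^A=\Gamma^{ABC}+\Gamma^B\eta^{CA}-\Gamma^C\eta^{BA},\qquad [\Gamma^A,\slashed F]=F^A{}_B\Gamma^B . \label{clifford}
\end{align}
Along Eq.~\eqref{transport}, the bilinears $v^A=\bar\psi\Gamma^A\psi$ and $K^{ABC}=-i\bar\psi\Gamma^{ABC}\psi$ are therefore rotated by $F$ in each index.

Let $\slashed p\psi=0$ with $p\neq0$ and $\psi\neq0$. Then also $\bar\psi\slashed p=0$. The expectation values of $\Gamma^{AB}\slashed p\mp\slashed p\Gamma^{AB}$ and $[\Gamma^{ABCD},\slashed p]$ vanish, which gives
\begin{align}
v\wedge p=0,\qquad K^{ABC}p_C=0,\qquad p\wedge K=0 .
\end{align}
Thus $v=cp$. The factor $c$ is nonzero because $v^0=\psi^\dagger\psi$, and constant because $v$ and $p$ obey the same linear equation. By Eq.~\eqref{S}, $S^{AB}=K^{ABC}n_C/(2cp_n)$. Contracting $p\wedge K=0$ with $n$ yields
\begin{align}
K^{ABC}=2c\,(p^AS^{BC}+p^BS^{CA}+p^CS^{AB}). \label{KS}
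\end{align}
Differentiating $S^{AB}$, we get
\begin{align}
\dot S^{AB}=F^A{}_CS^{CB}+F^B{}_CS^{AC}+\frac{n^CF_{CD}}{p_n}\Big(\frac{K^{ABD}}{2c}-p^DS^{AB}\Big).
\end{align}
Inserting Eq.~\eqref{KS} gives Eq.~\eqref{precession}.

\section{Construction of the wave packets}\label{A:packets}

We prove Result 2 by solving $D^2\Phi=O(\eps^\infty)$ and setting $\Psi=D\Phi$. The first equation is reduced to a normal form by the method of Duistermaat and H\"ormander \cite{DH}.

Since the ray is nonconstant, $dh\ne0$ on it. By Darboux's theorem there are canonical coordinates $(s,w;\zeta,\varpi)$ centered at its initial point, with $\zeta=h$, $\{s,\zeta\}=1$ and $w,\varpi\in\R^{d-1}$. We extend them along the flow of $h$. As the segment has no self-intersections, this gives a symplectic embedding $\Xi:\mathcal B\to\mathcal Z$ of a thin box around a piece of the $s$ axis. It satisfies $h\circ\Xi=\zeta$ and maps the axis to the ray.

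The embeddings $z\mapsto\tau^{-1}(\Xi(\tau z)-\Xi(0))+\tau\,\Xi(0)$, $0\le\tau\le1$, connect $\Xi$ to a linear symplectic map, which can be connected to the identity. Their images are contractible, so the isotopy is Hamiltonian. After cutting off the Hamiltonian and shrinking $\mathcal B$, we may regard $\Xi$ as the time-one map of a compactly supported Hamiltonian \cite{EH}.

Egorov's theorem \cite[Ch.~11]{Zworski} then provides a unitary operator $\mathcal U$ with the following property: the symbol of $\mathcal U^\dagger\Op(a)\,\mathcal U$ has an expansion in powers of $\eps$ with leading term $a\circ\Xi$. By Eq.~\eqref{L}, the symbol of $\frac12\mathcal U^\dagger D^2\mathcal U$ on $\mathcal B$ is
\begin{align}
\tilde L\sim\zeta+\eps L_1+\eps^2L_2+\dots,\qquad L_1=i\slashed F\circ\Xi+r .
\end{align}
The function $r$ is scalar and real, since it comes from the symmetric scalar operator $\Op(h)$.

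We look for a matrix symbol $G\sim\sum_j\eps^jG_j$ such that $\Op(\tilde L)\Op(G)=\Op(G)\Op(\zeta)$ to all orders on $\mathcal B$. Using $[\Op(\zeta),\Op(G)]=-i\eps\Op(\del_sG)$, the order $\eps^{j+1}$ reads
\begin{align}
\del_sG_j=(\slashed F\circ\Xi-ir)\,G_j+R_j .
\end{align}
Here $R_0=0$, and $R_j$ is determined by $G_0,\dots,G_{j-1}$. These linear ordinary differential equations have smooth solutions on $\mathcal B$, with $G_j=\delta_{j0}$ at $s=0$. We sum the series by Borel's lemma. We then multiply by a cutoff in $C_c^\infty(\mathcal B)$ that equals 1 on a smaller open box $\mathcal B'$ containing the segment, and put $U=\Xi(\mathcal B')$.

Choose $\chi\in C_c^\infty(\R)$ equal to 1 on the $s$ range of $\mathcal B$, and define
\begin{align}
u=\chi(s)(\pi\eps)^{-(d-1)/4}e^{-|w|^2/2\eps},\qquad \varphi=\frac{\slashed n\,\psi(0)}{2p_n(0)},\qquad \Psi=D\,\mathcal U\Op(G)\,u\varphi ,
\end{align}
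with $n$ timelike. Note that $\slashed p(0)\varphi=\psi(0)$. The family $\Psi$ is bounded, because $\|u\|$ is independent of $\eps$ and $G$ has compact support.

The function $\Op(\zeta)u=-i\eps\del_su$ vanishes on the $s$ range of $\mathcal B$. Hence $\Op(a)D\Psi=O(\eps^\infty)$ for $a\in C_c^\infty(U)$, which is (i). The Gaussian $u$ is $O(\eps^\infty)$ in phase space away from the $s$ axis, which gives (ii). Its Wigner measure is $\chi^2ds$ on that axis, so the measure of $\Psi$ in $U$ is $(\slashed pG_0\varphi)(\slashed pG_0\varphi)^\dagger ds$. Since $d\slashed p/ds=[\slashed F,\slashed p]$, we have $\slashed pG_0\varphi=e^{-i\int r\,ds}\psi(s)$. The phase drops out, and (iii) follows. Finally, all $G_j$ are even in the Dirac matrices, so $\Psi$ has the chirality of $\psi(0)$.

\end{document}
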